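\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Joint moments of higher order derivatives of CUE characteristic polynomials: Structures and recursive relations from integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The joint moments of higher order derivatives of CUE characteristic polynomials are governed, at leading order, by sums of Hankel determinants of I-Bessel functions with shifted columns. Keating and Wei proved that these sums are obtained by applying differential operators to the unshifted determinant, and bounded the order and the coefficients of the operators. We give a short proof of their structure theorem, including all the bounds. It consists of one integration by parts and the observation that two weights do not increase under the resulting identity. The proof also gives the exact degrees of the coefficients it constructs, and applies to derivatives of every order. A second integration by parts proves the recursive relation of Keating and Wei for determinants shifted by hook diagrams.
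\end{abstract}

\section{Introduction}

Derivatives of characteristic polynomials are one of the places where Painlev\'e equations enter random matrix theory. For the Circular Unitary Ensemble (CUE), Conrey, Rubinstein and Snaith \cite{CRS} expressed the leading order coefficient of the moments of the first derivative through a Hankel determinant of I-Bessel functions. Forrester and Witte \cite{FWi} related this determinant to the $\sigma$-Painlev\'e III$'$ equation, and Basor et al.\ \cite{Basor} treated the joint moments by the Riemann--Hilbert method. For derivatives of higher order, Keating and Wei \cite{KW1} found formulae in which the columns of the determinant are shifted. Their structure theorem \cite{KW2} removes the shifts, and so carries the Painlev\'e connection over to these moments.

The proof in \cite{KW2} rests on a combinatorial calculus of Hankel determinants shifted by Young diagrams. Assiotis, Gunes, Keating and Wei used such determinants to obtain analogues for finite matrix size and real exponents \cite{AGKW}, and for the orthogonal and symplectic groups \cite{AGKW2}. Bothner and Wei \cite{BW} extended a result of \cite{AGKW} to complex parameters. Some neighbouring questions have been approached in other ways. Forrester and Wei \cite{FWe} derived a linear differential equation for the unshifted determinant from the theory of Selberg integrals, and Snape \cite{Snape} gave combinatorial formulae for the moments themselves. We know of no earlier proof of the structure theorem that avoids the calculus of shifted determinants. The purpose of this paper is to give one.

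\subsection{Main results}

For $A\in\mathbb U(N)$ with eigenvalues $e^{\ii\theta_1},\ldots,e^{\ii\theta_N}$, put
\[
Z_A(s)=e^{-\pi\ii N/2}e^{\ii\sum_n\theta_n/2}s^{-N/2}\prod_{n=1}^N(1-se^{-\ii\theta_n}).
\]
Let $I_n$ be the modified Bessel function of the first kind. For integers $k\geq1$, $l\geq0$ and for $x>0$, define
\begin{align}
\tau_k(x)&=\det\big(I_{a+b+1}(2\sqrt x)\big)_{a,b=0,\ldots,k-1},\nonumber\\
f_l(x)&=\sum_{\substack{l_1+\cdots+l_k=l\\ l_1,\ldots,l_k\geq0}}\binom{l}{l_1,\ldots,l_k}
\det\big(I_{a+b+1+2l_{b+1}}(2\sqrt x)\big)_{a,b=0,\ldots,k-1}.\label{def-fl}
\end{align}
The next result explains the interest of these functions. It is not used in our proofs.

\begin{prop}[Keating and Wei \cite{KW1}]
For integers $k\geq1$ and $0\leq M\leq k$, and with $dA_N$ the Haar measure,
\begin{multline*}
\lim_{N\to\infty}\frac{1}{N^{k^2+4M}}\int_{\mathbb U(N)}|Z_A''(1)|^{2M}|Z_A(1)|^{2k-2M}\,dA_N\\
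=(-1)^{\frac{k(k-1)}2}\sum_{l=0}^{2M}\binom{2M}{l}\Big(\frac d{dx}\Big)^{4M-2l}
\Big(e^{-\frac x2}x^{-l-\frac{k^2}2}f_l(x)\Big)\Big|_{x=0}.
\end{multline*}
\end{prop}

Our main objective is the structure theorem, \cite[Theorem 2]{KW2}.

\begin{thm}\label{structure}
Let $l\geq1$. There are polynomials $c^{(l)}_{j,m}\in\mathbb Q[k]$, of degree at most $3l-2(m+j)$, such that for every integer $k\geq1$,
\begin{equation}\label{structure-eq}
f_l(x)=\frac1{x^l}\sum_{m=0}^l x^mP_m(x)\frac{d^m\tau_k(x)}{dx^m},
\qquad P_m(x)=\sum_{j=0}^{l-m}c^{(l)}_{j,m}(k)\,x^j .
\end{equation}
\end{thm}

We also reprove the companion recursive relation, \cite[Theorem 3]{KW2}, which needs more notation. For $1\leq q\leq l$, let $Y_{l,q}=(l-q+1,1,\ldots,1)$ be the hook diagram with $l$ boxes and $q$ rows. If $q\leq k$, pad it with zeros to $(\lambda_1,\ldots,\lambda_k)$ and set
\begin{equation}\label{def-flq}
f^{(i)}_{l,q}(x)=\sum_{\substack{i_1+\cdots+i_k=i\\ i_1,\ldots,i_k\geq0}}\binom{i}{i_1,\ldots,i_k}
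\det\big(I_{a+b+1+\lambda_{k-b}+2i_{b+1}}(2\sqrt x)\big)_{a,b=0,\ldots,k-1}.
\end{equation}
If $q>k$, set $f^{(i)}_{l,q}=0$. In \cite{KW2} this function is defined as $\partial_t^i\det(g_{a+b+1+\lambda_{k-b}})|_{t=0}$, where $g_\beta=\sum_{n\geq0}\frac{t^n}{n!}I_{\beta+2n}(2\sqrt x)$. The two definitions agree by the product rule.

For $l\geq3$, define matrices $B,C_1,C_2,C_3$ with $l$ rows and with $l$, $l-1$, $l-2$, $l+1$ columns respectively. Their entries vanish except as follows:
\begin{gather*}
B_{a,q}=\begin{cases}\frac{(-1)^{a+q-1}}{q(q+1)}&a\leq q<l,\\[2pt] -\frac1{q+1}&a=q+1,\\[2pt] \frac{(-1)^{a-1}}l&q=l,\end{cases}
\qquad
(C_1)_{a,q}=\begin{cases}(-1)^{a+q}\big(\frac{l-1-q}{q+1}+\frac{2k-q+1}{q(q+1)}\big)&a\leq q,\\[2pt] -\frac{q(2k-q)+l-1}{q+1}&a=q+1,\end{cases}\\
(C_2)_{a,q}=\begin{cases}\frac{(-1)^{a+q}(k+2)}{(q+1)(q+2)}&a\leq q+1,\\[2pt] \frac{q-k}{q+2}&a=q+2,\end{cases}
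\qquad
(C_3)_{a,q}=\begin{cases}(-1)^q&a=1,\ q\leq2,\\[2pt] \frac{(-1)^{a+q}}{(q-1)(q-2)}&a\leq q-2,\\[2pt] \frac q{q-1}&a=q-1\geq2.\end{cases}
\end{gather*}

\begin{thm}\label{recursion}
Write $\f^{(i)}_l=(f^{(i)}_{l,1},\ldots,f^{(i)}_{l,l})^T$ and $\hat\f^{(i)}_l=(f^{(i)}_{l,2},\ldots,f^{(i)}_{l,l})^T$. For $k\geq1$, $i\geq0$ and $l\geq3$, we have $f_{i+1}=f^{(i)}_{2,1}-f^{(i)}_{2,2}$ and
\begin{align}
\f^{(i)}_l={}&-B\Big(\sqrt x\frac d{dx}-\frac{k^2+l-1-2i}{2\sqrt x}\Big)\begin{pmatrix}\f^{(i)}_{l-1}\\0\end{pmatrix}
-\frac1{\sqrt x}C_1\f^{(i)}_{l-1}+C_2\f^{(i)}_{l-2}+\frac{2i}{\sqrt x}C_3\f^{(i-1)}_{l+1}\nonumber\\
&+B\Big(2i\frac d{dx}-\frac{i(k^2+l)+2i(i-1)}x\Big)\begin{pmatrix}\hat\f^{(i-1)}_l\\0\end{pmatrix}.\label{recursion-eq}
\end{align}
The initial conditions are $f_0=\tau_k$ and, with $\kappa=k^2+2i$,
\begin{align}
f^{(i)}_{1,1}&=\sqrt x\,f_i'-\frac{\kappa}{2\sqrt x}f_i,\label{init1}\\
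f^{(i)}_{2,q}&=\pm\frac k2f_i\mp\frac i{\sqrt x}\big(f^{(i-1)}_{3,1}-f^{(i-1)}_{3,2}+f^{(i-1)}_{3,3}\big)
+\frac12\Big(xf_i''-(\kappa\pm2k)f_i'+\frac{\kappa(\kappa\pm4k+2)}{4x}f_i\Big).\label{init2}
\end{align}
The upper signs are for $q=1$ and the lower signs for $q=2$. Terms with superscript $i-1$ are absent when $i=0$.
\end{thm}

The proof of Theorem \ref{structure} gives a little more than its statement. In particular, the coefficients we construct attain all the degree bounds.

\begin{prop}\label{leading}
The polynomials in Theorem \ref{structure} can be chosen so that $c^{(l)}_{j,m}(-k)=(-1)^lc^{(l)}_{j,m}(k)$ and
\[
c^{(l)}_{j,m}(k)=\frac{(-2)^m\,l!}{j!\,m!\,(l-j-m)!}\,k^{3l-2(m+j)}+\text{terms of lower degree}.
\]
\end{prop}

\subsection{Summary of ideas and methods}

We write $\tau_k$ as a $k$-fold contour integral. Then $x^lf_l$ is the same integral with $p_2^l$ inserted, where $p_n$ is the $n$-th power sum of the variables. Inserting $p_1$ amounts to differentiating in $x$. Integration by parts rewrites any product containing some $p_n$ with $n\geq2$ in terms of products of lower degree, so in the end only $p_1$ remains. The two bounds in Theorem \ref{structure} come from two weights which this rewriting never increases.

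In \cite{KW2}, the structure theorem is deduced from Theorem \ref{recursion} by a double induction. That route needs translation operators on Young diagrams, several cancellation identities, the inversion of a Hessenberg system, and a further expansion to bring the order of the operator down to $l$. None of these is needed here. The whole proof of Theorem \ref{structure} is in Sections \ref{sec-integral} and \ref{sec-structure}, and it uses no Young diagrams. Theorem \ref{recursion} is proved independently in Section \ref{sec-hooks}: the sum of two consecutive rows of \eqref{recursion-eq} is a single integration by parts. Section \ref{sec-general} treats derivatives of any order.

The tools are classical. Contour integrals of this kind appear in \cite{CRS,KW1}, and the form of $\tau_k$ as a unitary matrix integral is the starting point of \cite{FWe}. Identity \eqref{loop} below is a loop equation, or Virasoro constraint \cite{MM}. Such constraints are a standard means of eliminating derivatives in higher times from unitary matrix integrals \cite{AvM,HV}, and Fang \cite{Fang} has recently used them for low moments of power sums in the circular Jacobi ensemble. The computation in Section \ref{sec-hooks} is a variant of Aomoto's argument \cite{Aomoto}, which also underlies the system used in \cite{FWe}. Our contribution is to apply these tools to Theorems \ref{structure} and \ref{recursion}, with the weights that yield the bounds.

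\subsection{Notation}

We use variables $u_1,\ldots,u_k$, and write $\partial_r=\partial/\partial u_r$ and $\Delta=\prod_{r<s}(u_s-u_r)$. The power sums are $p_n=\sum_ru_r^n$, so that $p_0=k$. The falling factorial is $(z)_n=z(z-1)\cdots(z-n+1)$. All contours are the positively oriented unit circle.

\section{Hankel determinants as contour integrals}\label{sec-integral}

For a function $Q$ such that $Q\Delta^2$ is a Laurent polynomial in $u_1,\ldots,u_k$, define
\[
\av{Q}=\frac{x^{-k^2/2}}{k!}\oint Q\,\Delta^2\,\omega,
\qquad \omega=\prod_{r=1}^ke^{u_r+x/u_r}\frac{du_r}{2\pi\ii}.
\]

\begin{lem}\label{integral}
We have $\av{1}=\tau_k$ and $\av{p_2^l}=x^lf_l$. If $Q$ is a homogeneous polynomial of degree $d$ that does not depend on $x$, then
\begin{equation}\label{p1}
\av{p_1^nQ}=x^{k^2/2+d+n}\Big(\frac d{dx}\Big)^n\Big(x^{-k^2/2-d}\av{Q}\Big),\qquad n\geq0.
\end{equation}
\end{lem}

\begin{proof}
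Expanding the exponential gives $\frac1{2\pi\ii}\oint u^{n-1}e^{u+x/u}du=x^{n/2}I_n(2\sqrt x)$. Use the variable $u_{b+1}$ in column $b$, and recall that $\det(u_{b+1}^a)=\Delta$. For $\mu\in\mathbb Z_{\geq0}^k$ we obtain
\begin{equation}\label{shift}
x^{(\mu_1+\cdots+\mu_k)/2}\det\big(I_{a+b+1+\mu_{b+1}}(2\sqrt x)\big)
=x^{-k^2/2}\oint\prod_{r=1}^ku_r^{\mu_r+r-1}\,\Delta\,\omega .
\end{equation}
By the multinomial theorem, \eqref{def-fl} becomes $x^lf_l=x^{-k^2/2}\oint p_2^l\prod_ru_r^{r-1}\Delta\,\omega$. Averaging over permutations of the variables replaces $\prod_ru_r^{r-1}\Delta$ by $\Delta^2/k!$. Hence $x^lf_l=\av{p_2^l}$, and $l=0$ gives $\tau_k=\av{1}$.

The substitution $u_r\mapsto xu_r$ shows that
\[
x^{-k^2/2-d}\av{Q}=\frac1{k!}\oint Q\,\Delta^2\prod_{r=1}^ke^{xu_r+1/u_r}\frac{du_r}{2\pi\ii}.
\]
Each derivative in $x$ inserts a factor $p_1$ on the right, which proves \eqref{p1}.
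\end{proof}

For polynomials $\xi=(\xi_1,\ldots,\xi_k)$, put
\[
\dv\xi=\Delta^{-2}\sum_r\partial_r(\Delta^2\xi_r)=\sum_r\partial_r\xi_r+2\sum_{r<s}\frac{\xi_r-\xi_s}{u_r-u_s}.
\]
The integral of a derivative over a closed contour is zero. Applying this to $\sum_r\partial_r(\xi_r\Delta^2\prod_se^{u_s+x/u_s})$ gives
\begin{equation}\label{parts}
\Big\langle\sum_r\xi_r-x\sum_ru_r^{-2}\xi_r+\dv\xi\Big\rangle=0 .
\end{equation}

\begin{lem}\label{looplemma}
Let $n\geq2$, and let $Q=\prod_\nu p_{m_\nu}$ be a finite, possibly empty, product with all $m_\nu\geq1$. Then
\begin{equation}\label{loop}
\av{p_nQ}=x\av{p_{n-2}Q}-\sum_{\substack{a+b=n-1\\a,b\geq0}}\av{p_ap_bQ}
-\sum_\nu m_\nu\Big\langle p_{n+m_\nu-1}\prod_{\rho\neq\nu}p_{m_\rho}\Big\rangle .
\end{equation}
\end{lem}

\begin{proof}
Take $\xi_r=u_r^nQ$ in \eqref{parts}. Since
\[
np_{n-1}+2\sum_{r<s}\frac{u_r^n-u_s^n}{u_r-u_s}
=np_{n-1}+\sum_{a+b=n-1}(p_ap_b-p_{n-1})=\sum_{a+b=n-1}p_ap_b,
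\]
we have $\dv\xi=Q\sum_{a+b=n-1}p_ap_b+\sum_ru_r^n\partial_rQ$. Finally, $\sum_ru_r^n\partial_rp_m=mp_{n+m-1}$.
\end{proof}

\section{Proofs of Theorem \ref{structure} and Proposition \ref{leading}}\label{sec-structure}

\begin{proof}[Proof of Theorem \ref{structure}]
Regard $x$, $k=p_0$ and $p_1,p_2,\ldots$ as independent symbols. Give monomials in these symbols two additive weights, defined by
\[
\begin{array}{c|cccc}
 &k&x&p_1&p_n\ (n\geq2)\\\hline
v&0&1&1&n-1\\
w&1&2&2&n+1
\end{array}
\]
Note that $n-1\leq v(p_n)\leq n$ and $w(p_n)=n+1$ for every $n\geq0$.

Inside $\av{\cdot}$, identity \eqref{loop} replaces a monomial containing some $p_n$ with $n\geq2$ by an integer combination of other monomials. For definiteness, always use the largest such $n$. Each new monomial comes from one of three moves:
\[
\begin{array}{ll|c|c}
 &\text{move}&v(\text{new factor})&\text{change in }w\\\hline
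\text{(a)}&p_n\to xp_{n-2}&\leq1+(n-2)=v(p_n)&0\\
\text{(b)}&p_n\to p_ap_b\quad(a+b=n-1)&\leq a+b=v(p_n)&0\\
\text{(c)}&p_np_m\to p_{n+m-1}\quad(m\geq1)&=(n-1)+(m-1)\leq v(p_np_m)&-2
\end{array}
\]
So no move increases $v$ or $w$. Every move lowers the sum of the subscripts, so the rewriting stops after finitely many steps. The rule is the same for all $k$, and it is valid for each $k\geq1$.

Start from $p_2^l$, for which $v=l$ and $w=3l$. By Lemma \ref{integral}, we arrive at
\begin{equation}\label{reduced}
x^lf_l=\av{p_2^l}=\sum_{\substack{j+n\leq l\\ a+2j+2n\leq3l}}N_{a,j,n}\,k^ax^j\av{p_1^n},
\end{equation}
where $a,j,n\geq0$ and the $N_{a,j,n}$ are integers independent of $k$. By \eqref{p1} with $Q=1$ and the Leibniz rule,
\[
\av{p_1^n}=\sum_{m=0}^n\binom nm\Big(-\frac{k^2}2\Big)_{n-m}x^m\frac{d^m\tau_k}{dx^m}.
\]
Therefore \eqref{structure-eq} holds with
\begin{equation}\label{coeff}
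c^{(l)}_{j,m}(k)=\sum_{a\geq0,\ n\geq m}N_{a,j,n}\binom nm k^a\Big(-\frac{k^2}2\Big)_{n-m}.
\end{equation}
Every nonzero term here has $j+m\leq j+n\leq l$, and its degree in $k$ is $a+2(n-m)\leq3l-2(m+j)$.
\end{proof}

For example, the rewriting turns $p_2$ into $k(x-2p_1)$, and $p_2^2$ into
\[
k^2(x-2p_1)^2+6k^2(x-2p_1)+2p_1(p_1-x).
\]
The first of these gives $xf_1=(k^3+kx)\tau_k-2kx\tau_k'$.

\begin{proof}[Proof of Proposition \ref{leading}]
The moves preserve the parity of $w$, so $a\equiv l\pmod2$ in \eqref{reduced}. The parity statement now follows from \eqref{coeff}.

Only monomials with $w=3l$ contribute to the coefficient of $k^{3l-2(m+j)}$ in \eqref{coeff}. These are the ones reached without move (c). Moves (a) and (b) replace each factor $p_2$ by $k(x-2p_1)$, so these monomials sum to $k^l(x-2p_1)^l$. The required coefficient is thus
\[
\binom lj(-2)^{l-j}\binom{l-j}m\Big(-\frac12\Big)^{l-j-m}=\frac{(-2)^m\,l!}{j!\,m!\,(l-j-m)!}.\qedhere
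\]
\end{proof}

\section{Hook diagrams and the proof of Theorem \ref{recursion}}\label{sec-hooks}

Let $e_n$ and $h_n$ be the elementary and complete symmetric polynomials in $u_1,\ldots,u_k$, taken to be zero for $n<0$. Let $s_{l,q}$ be the Schur polynomial of $Y_{l,q}$. It vanishes when $q>k$, and we set $s_{l,q}=0$ unless $1\leq q\leq l$. We need the following standard identities \cite[Chapter I]{Mac}:
\begin{gather}
s_{l,j}+s_{l,j+1}=e_jh_{l-j}\qquad(l\geq1,\ -1\leq j\leq l),\label{pieri}\\
p_2=s_{2,1}-s_{2,2},\qquad p_3=s_{3,1}-s_{3,2}+s_{3,3}.\nonumber
\end{gather}
For $q\leq k$, antisymmetrizing $\prod_ru_r^{\lambda_{k+1-r}+r-1}$ gives $s_{l,q}\Delta/k!$, by the definition of a Schur polynomial as a ratio of alternants. Hence \eqref{def-flq} and \eqref{shift} yield, as in Lemma \ref{integral},
\begin{equation}\label{hook-integral}
x^{l/2+i}f^{(i)}_{l,q}=\av{p_2^i\,s_{l,q}}.
\end{equation}
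For $q>k$ both sides are zero.

We extend all vectors by zeros in both directions, and put $D_j(z)=j(z_j+z_{j+1})$. A vector $z$ of length $l$ is zero if $D_j(z)=0$ for $j=1,\ldots,l$.

\begin{lem}\label{rows}
For $1\leq j\leq l$ and a vector $z$ of the appropriate length,
\begin{align*}
D_j\Big(B\begin{pmatrix}z\\0\end{pmatrix}\Big)&=-(z_{j-1}+z_j),\\
D_j(C_1z)&=-(j-1)(2k-j+1)(z_{j-1}+z_j)-(l-1)z_{j-1},\\
D_j(C_2z)&=-(k-j+2)(z_{j-2}+z_{j-1}),\\
D_j(C_3z)&=(j+1)(z_{j+1}+z_{j+2})-\delta_{j,1}(z_1+z_2).
\end{align*}
\end{lem}

\begin{proof}
The last column of $B$ plays no role. In every other column of these matrices, consecutive entries cancel, apart from the last two given by the definitions. So a column contributes for at most two values of $j$. At one of them the contribution is $j$ times its last entry. At the other it is $j$ times the sum of its last two entries, and these sums are
\[
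B_{q,q}+B_{q+1,q}=-\frac1q,\qquad (C_1)_{q,q}+(C_1)_{q+1,q}=-\frac{(q-1)(2k-q+1)}q,
\]
\[
(C_2)_{q+1,q}+(C_2)_{q+2,q}=-\frac{k-q+1}{q+1},\qquad (C_3)_{q-2,q}+(C_3)_{q-1,q}=\frac{q-1}{q-2}\quad(q\geq3).
\]
The first two columns of $C_3$ contribute $z_2-z_1$ at $j=1$ and nothing otherwise. Collecting terms proves the lemma.
\end{proof}

A superscript on $e_n$ will list the variables that are omitted.

\begin{lem}\label{field}
Let $l\geq3$, $1\leq j\leq l$ and $\xi_r=u_r^2e^{(r)}_{j-2}h_{l-j}$. Then
\begin{align*}
\textstyle\sum_ru_r^{-2}\xi_r&=(k-j+2)e_{j-2}h_{l-j},\\
\textstyle\sum_r\xi_r&=(p_1e_{j-1}-je_j)h_{l-j},\\
\textstyle\sum_ru_r\xi_r&=\big(p_2e_{j-1}-p_1e_j+(j+1)e_{j+1}\big)h_{l-j},\\
\dv\xi&=(j-1)(2k-j+1)e_{j-1}h_{l-j}+(l-1)s_{l-1,j-1}.
\end{align*}
\end{lem}

\begin{proof}
The first three formulae follow from
\begin{equation}\label{elementary}
u_re^{(r)}_{n-1}=e_n-e_n^{(r)},\qquad\sum_re^{(r)}_n=(k-n)e_n,\qquad\sum_ru_re^{(r)}_{n-1}=ne_n .
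\end{equation}
For the fourth, note that
\[
\frac{u_r^2e^{(r)}_{j-2}-u_s^2e^{(s)}_{j-2}}{u_r-u_s}=(u_r+u_s)e^{(r,s)}_{j-2}+u_ru_se^{(r,s)}_{j-3}=e_{j-1}-e^{(r,s)}_{j-1}.
\]
Twice the sum of this over $r<s$ is $\big(k(k-1)-(k-j+1)(k-j)\big)e_{j-1}=(j-1)(2k-j)e_{j-1}$. Adding $\sum_r\partial_r\xi_r$, we obtain
\[
\dv\xi=(j-1)(2k-j+2)e_{j-1}h_{l-j}+T_j,\qquad T_j=\sum_ru_r^2e^{(r)}_{j-2}\,\partial_rh_{l-j}.
\]
Now use \eqref{elementary}, Euler's identity $\sum_ru_r\partial_rh_n=nh_n$, and $\partial_rh_n=h_{n-1}+u_r\partial_rh_{n-1}$. For $j<l$ they give
\[
T_j=(l-j)e_{j-1}h_{l-j}-\sum_ru_re^{(r)}_{j-1}\partial_rh_{l-j}
=(l-j)e_{j-1}h_{l-j}-je_jh_{l-j-1}-T_{j+1}.
\]
By \eqref{pieri}, the sequence $(l-1)s_{l-1,j-1}-(j-1)e_{j-1}h_{l-j}$ satisfies the same recurrence. Both sequences vanish at $j=1$, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{recursion}]
Write $\s_l=(s_{l,1},\ldots,s_{l,l})^T$ and $\hat\s_l=(s_{l,2},\ldots,s_{l,l})^T$. Multiply \eqref{recursion-eq} by $x^{l/2+i}$ and use \eqref{hook-integral}. By \eqref{p1} with $n=1$, the two terms containing derivatives become
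\[
-B\Big\langle(p_1+2i)\,p_2^i\begin{pmatrix}\s_{l-1}\\0\end{pmatrix}\Big\rangle
\qquad\text{and}\qquad
2iB\Big\langle p_1p_2^{i-1}\begin{pmatrix}\hat\s_l\\0\end{pmatrix}\Big\rangle .
\]
Thus \eqref{recursion-eq} is equivalent to
\begin{equation}\label{UV}
\av{p_2^i\,\mathbf U}+2i\av{p_2^{i-1}\mathbf V}=0,
\end{equation}
where
\begin{align*}
\mathbf U&=\s_l+p_1B\begin{pmatrix}\s_{l-1}\\0\end{pmatrix}+C_1\s_{l-1}-xC_2\s_{l-2},\\
\mathbf V&=p_2B\begin{pmatrix}\s_{l-1}\\0\end{pmatrix}-p_1B\begin{pmatrix}\hat\s_l\\0\end{pmatrix}-C_3\s_{l+1}.
\end{align*}
Lemma \ref{rows} and \eqref{pieri} give, for $1\leq j\leq l$,
\begin{align*}
D_j(\mathbf U)&=\big(je_j-p_1e_{j-1}-(j-1)(2k-j+1)e_{j-1}+x(k-j+2)e_{j-2}\big)h_{l-j}-(l-1)s_{l-1,j-1},\\
D_j(\mathbf V)&=\big(-p_2e_{j-1}+p_1e_j-(j+1)e_{j+1}\big)h_{l-j}.
\end{align*}
In the second line, the extra terms $-p_1s_{l,1}$ and $e_1h_l$ that arise at $j=1$ cancel. With $\xi$ as in Lemma \ref{field}, these formulae say that
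\[
-D_j(\mathbf U)=\sum_r\xi_r-x\sum_ru_r^{-2}\xi_r+\dv\xi,\qquad -D_j(\mathbf V)=\sum_ru_r\xi_r .
\]
Apply \eqref{parts} to $p_2^i\xi$, noting that $\dv(p_2^i\xi)=p_2^i\dv\xi+2ip_2^{i-1}\sum_ru_r\xi_r$. We find that every $D_j$ annihilates the left side of \eqref{UV}. This proves \eqref{recursion-eq}.

It remains to check the initial conditions. The identity $f_{i+1}=f^{(i)}_{2,1}-f^{(i)}_{2,2}$ follows from $p_2=s_{2,1}-s_{2,2}$. We also have $s_{1,1}=p_1$ and $s_{2,1}+s_{2,2}=p_1^2$. So \eqref{p1} with $Q=p_2^i$ and $n=1,2$ gives \eqref{init1} and
\[
f^{(i)}_{2,1}+f^{(i)}_{2,2}=xf_i''-\kappa f_i'+\frac{\kappa(\kappa+2)}{4x}f_i .
\]
Identity \eqref{loop} with $n=2$ and $Q=p_2^i$ gives
\[
f^{(i)}_{2,1}-f^{(i)}_{2,2}=kf_i-\frac{2k}{\sqrt x}f^{(i)}_{1,1}-\frac{2i}{\sqrt x}\big(f^{(i-1)}_{3,1}-f^{(i-1)}_{3,2}+f^{(i-1)}_{3,3}\big).
\]
Half the sum and half the difference of the last two equations are the two cases of \eqref{init2}.
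\end{proof}

\section{Generalizations}\label{sec-general}

For derivatives of order $d\geq2$, the role of $f_l$ is played (see \cite[Section 8]{KW2}) by
\[
F_{n_2,\ldots,n_d}(x)=\prod_{s=2}^d\Big(\frac\partial{\partial t_s}\Big)^{n_s}\det(g_{a+b+1})_{a,b=0,\ldots,k-1}\Big|_{t_2=\cdots=t_d=0},
\]
where now
\[
g_\beta=\sum_{m_2,\ldots,m_d\geq0}\ \prod_{s=2}^d\frac{t_s^{m_s}}{m_s!}\ I_{\beta+2m_2+\cdots+dm_d}(2\sqrt x).
\]
For $d=3$, the order bound in the next result is stated in \cite[Section 8]{KW2}. The same order bound appears in the related results of \cite{AGKW,BW}.

\begin{prop}
Let $V=\sum_s(s-1)n_s$ and $W=\sum_s(s+1)n_s$. There are polynomials $c_{j,m}\in\mathbb Q[k]$, depending on $n_2,\ldots,n_d$ and of degree at most $W-2(m+j)$, such that for every $k\geq1$,
\[
x^{\frac12\sum_ssn_s}F_{n_2,\ldots,n_d}(x)=\sum_{\substack{j,m\geq0\\ j+m\leq V}}c_{j,m}(k)\,x^{j+m}\frac{d^m\tau_k(x)}{dx^m}.
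\]
Here a negative bound on the degree means that $c_{j,m}=0$.
\end{prop}

\begin{proof}
We have $\partial g_\beta/\partial t_s=g_{\beta+s}$. Differentiating column by column and using \eqref{shift} shows, as in Lemma \ref{integral}, that the left side is $\av{p_2^{n_2}\cdots p_d^{n_d}}$. This monomial has $v=V$ and $w=W$. The proof of Theorem \ref{structure} now applies with $V$ and $W$ in place of $l$ and $3l$.
\end{proof}

\end{document}
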